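\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\CC}{\mathscr C}
\newcommand{\Ap}{\mathscr A}
\newcommand{\scrip}{\mathscr I^+}
\newcommand{\D}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\sm}{\mathsf s}
\newcommand{\half}{\tfrac12}
\newcommand{\remarks}{\medskip\noindent{\bf Remarks:\ }}

\begin{document}
\title{Wave equations and Einstein equations in the radiation regime:\\
general polyhomogeneous hyperboloidal data}
\author{Claude}
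\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence and polyhomogeneity up to null infinity for the
hyperboloidal Cauchy problem for a class of quasi-linear wave equations,
without smallness assumptions or corner conditions. For a semi-linear term
of order $\ell$ the data only have to fall off faster than $r^{-1/(\ell-1)}$,
and this exponent cannot be lowered. For wave maps no fall-off is needed, and
the limit of the map at null infinity is given by an explicit geodesic formula.
The class also contains a suitable reduction of the vacuum Einstein equations.
It follows that in every space-time dimension $n+1\ge4$, and for every
conformal infinity, polyhomogeneous hyperboloidal vacuum data evolve into a
space-time possessing a piece of polyhomogeneous $\scrip$.
\end{abstract}

\tableofcontents

\section{Introduction}

In the Bondi--Penrose picture of radiation \cite{BBM,Penrose}, fields are
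expanded in powers of $1/r$ along outgoing light rays. Friedrich
\cite{Friedrich} showed that vacuum data on a hyperboloidal hypersurface
evolve into a space-time of this kind if they are smooth after conformal
rescaling; see \cite{AnCh} for higher even dimensions. However, Andersson and
Chru\'sciel \cite{AC,ACdiss} found that the solutions of the constraints given
by the conformal method are generically not smooth at infinity. They are
\emph{polyhomogeneous}: their expansions contain terms $r^{-\lambda}\ln^jr$.
Such expansions are formally consistent with the evolution equations
\cite{ChMS}. One would therefore like to know whether polyhomogeneous
hyperboloidal data have a development which reaches null infinity $\scrip$ and
is polyhomogeneous there.

As a step towards this problem, Chru\'sciel and Lengard \cite{CL} treated two
equations on $(n+1)$-dimensional Minkowski space-time: the wave map equation,
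and $\Box f=H(f)$ with $H$ vanishing to order $\ell>\frac{n+1}{n-1}$. They proved
polyhomogeneity for data which approach a constant at the rate $r^{-(n-1)/2}$
and satisfy infinitely many corner conditions. Chru\'sciel and \L\k{e}ski
\cite{CLe} removed the corner conditions and allowed curved backgrounds, with
the same fall-off. Chru\'sciel and Tagne Wafo \cite{CW} extended this to a class
of quasi-linear systems which includes the Einstein equations when $n+1\ge9$.
For the Einstein equations in weighted Sobolev spaces see also \cite{Lengard}.
In dimension $3+1$, Hintz and Vasy \cite{HV} propagated polyhomogeneity of
vacuum metrics from spacelike infinity to $\scrip$. Kadar and Kehrberger
\cite{KK} propagated it from past null infinity, for general short-range
non-linearities, slowly decaying data, and the Einstein equations. The solutions
in \cite{HV,KK} are regular in retarded time across each cut of $\scrip$, so the
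data they induce on a hyperboloid satisfy all corner conditions. Those papers
thus do not cover general hyperboloidal data.

We prove one theorem on quasi-linear systems, Theorem~\ref{Tmain}, and deduce
from it existence and polyhomogeneity in the following three cases.
\begin{enumerate}
\item \emph{The semi-linear equation}, with data which are $O(r^{-a})$ for some
$a>1/(\ell-1)$ (Theorem~\ref{Tsemi}). This exponent cannot be lowered, and the
condition $\ell>\frac{n+1}{n-1}$ cannot be relaxed (Proposition~\ref{Psharp}).
\item \emph{Wave maps} into complete manifolds, $n\ge2$, with no fall-off
(Theorem~\ref{Twm}). The map and its normal derivative may have arbitrary smooth
direction-dependent limits $p$ and $V$ at the infinity of the hyperboloid. The
limit of the solution on $\scrip$ is then $\exp_p\bigl(V/(n-1)\bigr)$.
\item \emph{The vacuum Einstein equations} in all dimensions $n+1\ge4$
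(Theorem~\ref{TE}). The conformal infinity is arbitrary, the data may approach
their asymptotic form at any positive rate, and no shear-free condition is
imposed.
\end{enumerate}
The first two results enlarge the classes of data in the main theorems of
\cite{CL,CLe}. The third answers the question which motivated those papers; to
our knowledge it was open in the physical dimension. As in \cite{CLe}, our
statements are local in retarded time. The conformally rescaled metric in the
third result is continuous and polyhomogeneous at $\scrip$, and we make no claim
about its differentiability there.

The proof takes place on the space obtained by blowing up the corner where the
initial surface meets $\scrip$; the function spaces of \cite{CLe} already
reflect this geometry. On both boundary faces the equation reduces, to leading
order, to one in $1+1$ dimensions. We use it to construct a formal solution and
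then solve for a rapidly vanishing remainder, as in the Fuchsian method
\cite{Kich}. The multiplier and the rescaled derivatives in our energy estimate
are modelled on those used near spacelike infinity in \cite{HV,Hintz}. For the
Einstein equations we use constraint damping, which goes back to
\cite{BFHR,GCHM} and was applied at null infinity in \cite{HV,Hintz}. The main
new point there is a choice of damping terms for which the determinant of the
$1+1$ dimensional operator is a product of transport operators, all with
favourable signs. This controls both faces at once, and the non-linear terms of
the Ricci tensor never have to be computed.

The reader may wish to start with Appendix~\ref{SA}, where the function spaces
are defined. Section~\ref{S2} describes the geometry, and Section~\ref{S3} proves
the general theorem. The three applications occupy
Sections~\ref{S4}--\ref{S6}. Two lemmas on transport equations are proved in
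Appendix~\ref{SB}.

\section{Conformal completions and the corner}\label{S2}

Let $(Y,h)$ be a compact Riemannian manifold without boundary, of dimension
$n-1\ge1$, with Levi-Civita connection $\nabla$. Set
\[
m=\frac{n-1}2,\qquad \mathring g=-2\,du\,dv+v^2h,\qquad u,v>0 .
\]
With $\Omega=1/v$ we have $\Omega^2\mathring g=2\,du\,d\Omega+h$, so that
$\scrip=\{\Omega=0\}$ is a null conformal boundary. The initial surface
$\Sigma=\{uv=1\}$ meets it at the corner $u=\Omega=0$. For $T\le1$ we put
\[
z=\frac1{uv},\qquad x=\sqrt{u/v}=uz^{1/2},\qquad
\UU_T=\{0<u\le T,\ 0<z\le1\}\times Y .
\]
In the coordinates $(u,z)$ the corner becomes the face $\{u=0\}$, while
$\scrip=\{z=0\}$ and $\Sigma=\{z=1\}$. Note that $1/v=uz$, and that $x=u=1/v$ on
$\Sigma$. With partial derivatives taken in the coordinates $(u,v)$, let
\[
D_u=u\partial_u,\quad D_v=v\partial_v,\quad S=D_u+D_v,\quad
R_u=D_u-D_v,\quad R_z=-D_v .
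\]
In the coordinates $(u,z)$, the fields $R_u$ and $R_z$ are $u\partial_u$ and
$z\partial_z$. The field $S$ is normal to $\Sigma$, and by the \emph{data} of
$\phi$ we mean $(\phi,S\phi)|_\Sigma$.

Given a local $h$-orthonormal frame $\hat e_A$, we use indices
$\mu,\nu\in\{0,1,A\}$ and write
\[
(e_0,e_1,e_A)=(x\partial_u,\ x^{-1}\partial_v,\ v^{-1}\hat e_A),\qquad
\D=(\D_0,\D_1,\D_A)=(D_u,\ D_v,\ x\nabla_A).
\]
Thus $\D_\mu$ differentiates along $\sqrt{uv}\,e_\mu$. Repeated derivatives
along $Y$ are covariant. The inverse of $\mathring g$ has constant components
$\mathring G^{\mu\nu}$ in the frame $e_\mu$, the non-zero ones being
$\mathring G^{01}=\mathring G^{10}=-1$ and $\mathring G^{AB}=\delta^{AB}$.

The frame $(\partial_u,\partial_v,e_A)$ is parallel along $\partial_u$ and
$\partial_v$, and in this frame
\begin{equation}\label{conn}
\mathring\nabla_{e_A}=v^{-1}(\nabla_A+\omega_A),\qquad
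\omega_A\partial_u=0,\quad \omega_Ae_B=\delta_{AB}\partial_u,\quad
\omega_A\partial_v=e_A .
\end{equation}
This has three consequences. First, in the frame $e_\mu$ the operator
$\sqrt{uv}\,\mathring\nabla_{e_\mu}$ is $\D_\mu$ plus a constant matrix. Second,
the $\omega_A$ commute, so the only non-zero frame components of
$uv\,\mathrm{Riem}(\mathring g)$ are $x^2\,\mathrm{Riem}(h)_{ABCD}$. Third, on
tensor components in the frame $(\partial_u,\partial_v,e_A)$,
\begin{equation}\label{box0}
-\frac{uv}2\,\Box_{\mathring g}=D_u(D_v+m)-\frac{x^2}2\sum_A(\nabla_A+\omega_A)^2,
\end{equation}
where $\omega_A$ acts as a derivation, and as zero on scalars.

We call a quantity \emph{decaying} if it lies in $\CC^{\epsilon,\epsilon}$ for
some $\epsilon>0$, that is, if it is $O(v^{-\epsilon})$ together with all its
derivatives along $D_u$, $D_v$ and $Y$. A Lorentzian metric $g$ is
\emph{admissible} if the components $(g-\mathring g)(e_\mu,e_\nu)$ are
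polyhomogeneous and decaying. For such a metric we have, on scalars,
\begin{equation}\label{box}
-\frac{uv}2\,\Box_g=-\half G^{\mu\nu}\D_\mu\D_\nu+mD_u+\sigma^\mu\D_\mu ,
\end{equation}
with $G-\mathring G$ and $\sigma$ polyhomogeneous and decaying for small $T$.

The basic example is the Minkowski metric $\eta$. Let $u=t-r$, $v=t+r$, and let
$h$ be one half of the unit round metric on $S^{n-1}$. Then
\[
2\eta=-2\,du\,dv+v^2(1-x^2)^2h
\]
is admissible. Here $\Sigma$ is the unit hyperboloid, $S$ is its $\eta$-unit
normal, and $x\sim1/(2r)$ on $\Sigma$. The part of the hyperboloid not contained
in $\UU_T$ is relatively compact, and is covered by the usual local theory.

\section{A class of quasi-linear wave equations}\label{S3}

Let $E$ be a Riemannian vector bundle over $Y$ with a metric connection. On some
$\UU_{T_0}$ we consider the following system for a section $\phi$ of $E$:
\begin{equation}\label{sys}
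\E(\phi):=-\half G^{\mu\nu}(\cdot,\phi)\D_\mu\D_\nu\phi+F(\cdot,\phi,\D\phi)=0 .
\end{equation}
The dot stands for the point of $\UU_{T_0}$, and the coefficients
$G^{\mu\nu}=G^{\nu\mu}$ act on $E$ as scalars. We make three hypotheses.

\medskip
$\CC1$) $G$ and $F$ belong to the space $\Ap$ of bounded polyhomogeneous
functions, with $(\phi,\D\phi)$ as a parameter ranging over a neighbourhood of
zero. Moreover $G(\cdot,0)-\mathring G$ and $F(\cdot,0,0)$ are decaying.

\medskip
$\CC2$) The derivatives of $F$ at $(\phi,\D\phi)=0$ with respect to $D_u\phi$,
$D_v\phi$ and $\phi$ differ by decaying terms from endomorphisms
$B_0,B_1,B_2\in\Ap$ which depend only on $z$ and $y\in Y$. We set
\[
P=D_uD_v+B_0D_u+B_1D_v+B_2 ,
\]
and denote by $\mathring P$ the operator in which each $B_i$ is replaced by its
limit $\mathring B_i$ at $z=0$.

\medskip
$\CC3$) $\langle\mathring B_0\xi,\xi\rangle>0$ for $\xi\neq0$. Further, there is
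a polynomial $\widetilde P$ in $D_u,D_v$, with coefficients in
$C^\infty(Y,\mathrm{End}\,E)$, such that
\begin{equation}\label{fact}
\widetilde P\mathring P=\prod_i(D_u+\beta_i)\prod_j(D_v+\alpha_j),\qquad
\beta_i\ge0,\quad \alpha:=\min_j\alpha_j>0 ,
\end{equation}
with constants $\beta_i,\alpha_j$.

\begin{Theorem}\label{Tmain}
Assume $\CC1)$--$\CC3)$, and let $a>0$ be such that $F(\cdot,0,0)\in\CC^{a,a}$.
For any data in $\Ap\cap\CC^a$ there exist $T>0$ and a smooth solution $\phi$ of
\eqref{sys} with these data on a region $\V_T\supset\UU_T$, in which every
past-inextendible causal curve of $G(\cdot,\phi)$ meets $\Sigma$. On $\UU_T$ we
have
\[
\phi\in\Ap\cap\CC^{a,b}\qquad\text{for all } b<\min(a,\alpha).
\]
\end{Theorem}

\remarks 1. Since $a$ may be taken small, the theorem applies to all
polyhomogeneous data which tend to zero.

2. The structure conditions involve only $\E(0)$ and the linearization of $\E$
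at zero.

\medskip
The proof fills the rest of this section. We multiply $G-\mathring G$ and $F$ by
cut-off functions of their parameters, equal to one near zero, so that they are
defined for all values of $(\phi,\D\phi)$. For small $T$ the solution will not see the
cut-off. We fix $\epsilon>0$ so small that $x$ and all the decaying quantities
in $\CC1)$--$\CC2)$ lie in $\CC^{\epsilon,\epsilon}$, and that
\begin{equation}\label{eps}
B_i-\mathring B_i\in\CC^{0,\epsilon},\qquad 2\epsilon<\min(a,\alpha),\qquad
\langle\mathring B_0\xi,\xi\rangle\ge3\epsilon|\xi|^2 .
\end{equation}
Write $\E(\phi)=P\phi-\RR[\phi]$. Then $\RR[\phi]=\RR(\cdot,\zeta)$, where
$\zeta=(W^I\phi)_{|I|\le2}$ in the notation of Appendix~\ref{SA}, and
$\RR\in\Ap$. Each derivative along $Y$ in \eqref{sys} carries a factor $x$, so
the hypotheses give
\begin{equation}\label{R0}
\RR(\cdot,0)\in\CC^{a,a},\qquad
\partial_\zeta\RR(\cdot,0)\in\CC^{\epsilon,\epsilon}.
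\end{equation}
Integrating $\partial_\zeta\RR$ along a segment we obtain
\begin{equation}\label{gain}
\phi,\phi'\in\CC^{\epsilon,\epsilon},\quad \phi-\phi'\in\CC^{p,q}
\quad\Longrightarrow\quad \RR[\phi]-\RR[\phi']\in\CC^{p+\epsilon,q+\epsilon}.
\end{equation}

\subsection{Approximate solutions}

The operator $P$ is hyperbolic in the two variables $(u,v)$, with $y$ as a
parameter. The past of a point $(u,v)$ is the compact triangle
$\{u'\le u,\ v'\le v,\ u'v'\ge1\}$. Hence the Cauchy problem for $P$ with smooth
data and source has a unique smooth solution on each $\UU_T$, $T\le T_0$.

\begin{Proposition}\label{Pmodel}
Let $0\le q<\min(p,\alpha)$. If $\phi$ is smooth, has data in $\CC^p$, and
satisfies $P\phi\in\CC^{p,q}$, then $\phi\in\CC^{p,q}$.
\end{Proposition}

\begin{proof}
We first show that $\phi\in\CC^{p,-L}$ for some $L$. Let
$(\Phi_1,\Phi_2,\Phi_3)=u^{-p}(\phi,D_u\phi,D_v\phi)$. Then
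\[
|D_v\Phi_1|+|D_v\Phi_2|+|D_u\Phi_3|\le C\bigl(|\Phi|+u^{-p}|P\phi|\bigr).
\]
Both $D_u$ and $D_v$ increase $\ln(1/z)$ at unit rate. By Gronwall's lemma on
the triangles above there is an $L>0$, depending only on $p$ and $\sup|B_i|$,
with the following property: if $\Phi$ is bounded on $\Sigma$ and
$|P\phi|\le Cu^pz^{-L}$, then $|\Phi|\le C'z^{-L}$.

The operator $R_u$ commutes with $P$. Commuting $P$ with derivatives along $Y$
produces terms of order at most one in $D_u,D_v$ which contain fewer derivatives
along $Y$. By induction the same bound holds, with the same $L$, for all
derivatives of $\phi$ along $R_u$ and $Y$. The higher $R_z$-derivatives are
obtained from the equation, because $D_uD_v=R_z^2-R_uR_z$. So
$\phi\in\CC^{p,-L}$.

Now suppose that $\phi\in\CC^{p,q'}$, and let $q''=\min(q,q'+\epsilon)$. By
\eqref{eps} we have $\mathring P\phi\in\CC^{p,q''}$, hence
$\widetilde P\mathring P\phi\in\CC^{p,q''}$. Lemma~\ref{Ltr}, used once for each
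factor in \eqref{fact}, gives $\phi\in\CC^{p,q''}$. Finitely many such steps
lead from $-L$ to $q$.
\end{proof}

\begin{Proposition}\label{Papp}
After decreasing $T_0$, there exists $\phi_*\in\CC^{a,2\epsilon}$ with the given
data such that $\E(\phi_*)$ lies in $\CC^{\infty,2\epsilon}$ and vanishes to
infinite order on $\Sigma$.
\end{Proposition}

\begin{proof}
Let $\phi_0=0$, and let $\phi_{j+1}$ solve $P\phi_{j+1}=\RR[\phi_j]$ with the
given data. By \eqref{R0}, \eqref{gain} and Proposition~\ref{Pmodel},
\[
\phi_{j+1}-\phi_j\in\CC^{a+j\epsilon,2\epsilon}.
\]
For $j\ge1$ this difference has zero data. Take $\chi\in C_c^\infty(\mathbb R)$
equal to one near zero, and choose $t_j>0$ so small that
$d_j=\chi(u/t_j)(\phi_{j+1}-\phi_j)$ satisfies
$|d_j|_j\le2^{-j}u^{a+(j-1)\epsilon}z^{2\epsilon}$. Then
$\phi_\infty=\phi_1+\sum_{j\ge1}d_j$ has the given data, and
$\phi_\infty-\phi_j\in\CC^{a+j\epsilon,2\epsilon}$ for all $j$. Since
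\[
\E(\phi_\infty)=P(\phi_\infty-\phi_{j+1})-\bigl(\RR[\phi_\infty]-\RR[\phi_j]\bigr)
\]
for every $j$, we have $\E(\phi_\infty)\in\CC^{\infty,2\epsilon}$.

It remains to correct the Taylor series at $\Sigma$. On $\Sigma$, the coefficient
$c$ of $R_z^2\phi$ in \eqref{sys} depends only on the data and tends to $1$ as
$u\to0$. Decrease $T_0$ so that $c\ge1/2$. Suppose that near $z=1$
\[
\E(\phi)=\rho(u,y)\ln^kz+O(\ln^{k+1}z),
\]
and that all the Taylor coefficients lie in $\bigcap_p\CC^p$. Subtracting
$\rho\,\ln^{k+2}z/\bigl((k+1)(k+2)c\bigr)$ from $\phi$ removes the leading term,
preserves the data, and leaves the Taylor coefficients in $\bigcap_p\CC^p$.
Starting from $\phi_\infty$ and $k=0$, we obtain a formal series of corrections.
By Borel's lemma it is the Taylor series at $\Sigma$ of an element of
$\CC^{\infty,0}$ supported in $z\ge1/2$. Adding this element to $\phi_\infty$
gives $\phi_*$.
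\end{proof}

\subsection{Energy estimates}

The level sets of $u$ may be timelike for $G$, so we bend them slightly. Let
\[
\tau=\ln u-z^\epsilon,\qquad \V_T=\{\tau\le\ln T,\ z\le1\},\qquad
\V_{T,R}=\V_T\cap\{uv^2\le R\}.
\]
Then $\UU_T\subset\V_T\subset\UU_{3T}$, and we always take $3T\le T_0$. The sets
$\V_{T,R}$ are compact, since $uv^2=1/(uz^2)$. We note that
\begin{equation}\label{dtau}
D_u\tau=1+\epsilon z^\epsilon,\qquad D_v\tau=\epsilon z^\epsilon .
\end{equation}
Let $\|\cdot\|$ denote the $L^2$ norm for the measure $w\,d\mu$, where
\[
w=e^{-2N\tau}v^{2\epsilon},\qquad d\mu=\frac{du}u\,\frac{dv}v\,d\mathrm{vol}_h ,
\]
and $N$ is a large parameter. We also set
\[
\D'=(D_v,x\nabla),\qquad [\psi]=z^\epsilon|D_u\psi|+|\D'\psi|+|\psi| .
\]

\begin{Proposition}\label{Pen}
For each $C_0$ there are positive constants $T_1,N_0,C$ with the following
property. Let $T\le T_1$, let $G^{\mu\nu}$ be smooth and symmetric on $\V_T$
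with $|G-\mathring G|_1\le C_0(uz)^\epsilon$, and let
\[
\LL=-\half G^{\mu\nu}\D_\mu\D_\nu+\mathring B_0D_u .
\]
Then every past-inextendible causal curve in $\V_T$ meets $\Sigma$. For all
$N\ge N_0$, all $R$, and all smooth $\psi$ with zero data we have, on $\V_{T,R}$,
\begin{equation}\label{en}
\sqrt N\,\bigl\|[\psi]\bigr\|\le C\|\LL\psi\| .
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{dtau},
$G^{\mu\nu}\D_\mu\tau\,\D_\nu\tau\le-2\epsilon z^\epsilon+Cu^\epsilon z^\epsilon$.
So for small $T_1$ the differentials of $\tau$, $\ln(uv)$ and $\ln(uv^2)$ are
timelike, with the same time orientation. A past-inextendible causal curve from
a point of $\V_{T,R}$ therefore stays in this compact set and ends on $\Sigma$.

Consider the current
\[
J^\mu=-G^{\mu\nu}\langle\D_\nu\psi,S\psi\rangle
+\half S^\mu G^{\nu\lambda}\langle\D_\nu\psi,\D_\lambda\psi\rangle ,
\qquad (S^\mu)=(1,1,0).
\]
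Its divergence with respect to $d\mu$ is $\D_\mu J^\mu$. Since $Sx=0$, the field
$S$ commutes with $\D$. Hence, up to errors bounded by
$C(uz)^\epsilon|\D\psi|^2$,
\begin{gather*}
\D_\mu J^\mu=2\langle\LL\psi-\mathring B_0D_u\psi,\,S\psi\rangle,\\
J^0=|D_v\psi|^2+\half|x\nabla\psi|^2,\qquad
J^1=|D_u\psi|^2+\half|x\nabla\psi|^2 .
\end{gather*}
For $T_1$ small, independently of $N$, it follows that $J^0+2J^1\ge0$ and
\begin{equation}\label{Jtau}
J^\mu\D_\mu\tau=J^0+\epsilon z^\epsilon(J^0+J^1)
\ge\half|\D'\psi|^2+\half\epsilon z^\epsilon|\D\psi|^2 .
\end{equation}
Thus the outward flux of $wJ$ is non-negative on $\{uv^2=R\}$ and on
$\{\tau=\ln T\}$. It vanishes on $\Sigma$. Since
$\D_\mu(wJ^\mu)=w(\D_\mu J^\mu-2NJ^\mu\D_\mu\tau+2\epsilon J^1)$, Stokes'
theorem gives
\[
\int\Bigl(NJ^\mu\D_\mu\tau-\epsilon J^1+\langle\mathring B_0D_u\psi,S\psi\rangle
-Cz^\epsilon|\D\psi|^2\Bigr)w\,d\mu\le\int\langle\LL\psi,S\psi\rangle\, w\,d\mu .
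\]
By \eqref{eps},
$\langle\mathring B_0D_u\psi,S\psi\rangle\ge2\epsilon|D_u\psi|^2-C|D_v\psi|^2$.
Using \eqref{Jtau} we obtain, for large $N$,
\[
\epsilon\|D_u\psi\|^2+\frac N4\Bigl(\|\D'\psi\|^2
+\epsilon\|z^{\epsilon/2}D_u\psi\|^2\Bigr)\le2\|\LL\psi\|\,\|\D\psi\| .
\]
This implies $\|\D\psi\|\le C\|\LL\psi\|$, and then \eqref{en} for the first two
terms of $[\psi]$. Finally, the vector field $w|\psi|^2D_u$ also has
non-negative outward flux, and its divergence is at most
$2w(\langle\psi,D_u\psi\rangle-N|\psi|^2)$. Hence $N\|\psi\|\le\|D_u\psi\|$,
which takes care of the last term.
\end{proof}

We look for a solution of the form $\phi=\phi_*+\psi$. Let $\LL_\psi$ be the
operator $\LL$ with coefficients $G(\cdot,\phi_*+\psi)$. Then \eqref{sys} reads
\begin{equation}\label{psieq}
\LL_\psi\psi=\HH(\psi)-\E(\phi_*),\qquad
\HH(\psi):=\LL_\psi\psi-\E(\phi_*+\psi)+\E(\phi_*).
\end{equation}
The second derivatives of $\psi$ cancel in $\HH$. So $\HH$ is a smooth function
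of $(\psi,\D\psi)$, of class $\CC^{0,0}$ in the point, which vanishes at
$(\psi,\D\psi)=0$. In its linear part the coefficient of $D_u\psi$ is
\begin{equation}\label{Hlin}
\mathring B_0-\frac{\partial F}{\partial(D_u\phi)}(\cdot,\phi_*,\D\phi_*)
\in\CC^{0,\epsilon}.
\end{equation}
With norms and suprema taken over $\V_T$, define
\[
\|\psi\|_{k,N}=\sum_{|I|\le k}\bigl\|[W^I\psi]\bigr\|,\qquad
\sm_k(\psi)=\sup\,(uz)^{-\epsilon}|\psi|_k,\qquad
\delta_{k,N}=\sum_{|I|\le k}\|W^I\E(\phi_*)\| .
\]
By Proposition~\ref{Papp} each $\delta_{k,N}$ is finite, and tends to zero as
$T\to0$. If $\sm_1(\psi)\le1$, then Proposition~\ref{Pen} applies to $\LL_\psi$
with a constant $C_0$ independent of $\psi$ and $T$. This fixes $T_1$. By the
standard linear theory \cite{CB}, the Cauchy problem for $\LL_\psi$ with smooth
data and source then has a unique smooth solution on $\V_T$.

\begin{Lemma}\label{Ltame}
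Let $T\le T_1$. Let $\psi$ be smooth on $\V_T$, vanish to infinite order on
$\Sigma$, and satisfy $\sm_1(\psi)\le1$. Let $\psi'$ solve
$\LL_\psi\psi'=\HH(\psi)-\E(\phi_*)$ with zero data. Assume that
\[
\text{either}\quad{\rm(i)}\ \ \sm_{k+1}(\psi)\le\Lambda,\qquad\text{or}\quad
{\rm(ii)}\ \ \sm_{k/2+2}(\psi)+\sm_{k/2+2}(\psi')\le\Lambda .
\]
Then there is an $N(k,\Lambda)$, independent of $T$ and $\psi$, such that for
$N\ge N(k,\Lambda)$
\begin{equation}\label{tame}
\|\psi'\|_{k,N}\le\delta_{k,N}+\half\|\psi\|_{k,N}.
\end{equation}
\end{Lemma}

\begin{proof}
Constants may depend on $k$ and $\Lambda$. Write
$[\psi]_k=\sum_{|I|\le k}[W^I\psi]$. The commutator of a $W$ with a component of
$\D$ is either zero or $x$ times a first order operator along $Y$. Since
$x\le Cz^\epsilon$, we have for any $\psi$
\begin{equation}\label{pt}
|\psi|_k+|\D'\psi|_k+z^\epsilon|\D\psi|_k+z^\epsilon|\D\D\psi|_{k-1}
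+x|\psi|_{k+1}\le C[\psi]_k .
\end{equation}

We claim that $|\HH(\psi)|_k\le C[\psi]_k$. For the linear part of $\HH$ this
follows from \eqref{Hlin} and \eqref{pt}. The derivatives of the remaining part
are sums of products, with bounded coefficients, of at least two factors
$W^{I'}(\psi,\D\psi)$. In each product all factors but one have $|I'|\le k/2$,
and so are $O(z^\epsilon)$. Thus \eqref{pt} applies again.

Next let $|I|\le k$. The commutator $[W^I,\LL_\psi]\psi'$ consists of three kinds
of terms. Those containing $[W^I,\D_\mu\D_\nu]\psi'$ are bounded by
$Cx|\psi'|_{k+1}$. Those in which $\mathring B_0$ is differentiated are bounded
by $C|\psi'|_k$. Those in which $G$ is differentiated are bounded by
\[
C\,\bigl(z^\epsilon+|\psi|_i\bigr)\,|\D\D\psi'|_{k-i},\qquad 1\le i\le k .
\]
In case (i), or when $i\le k/2$, we have $|\psi|_i\le\Lambda z^\epsilon$.
Otherwise (ii) gives $|\D\D\psi'|_{k-i}\le C$. By \eqref{pt} we conclude that
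\[
|\LL_\psi W^I\psi'|\le|W^I\E(\phi_*)|+C\bigl([\psi]_k+[\psi']_k\bigr).
\]
The source for $\psi'$ vanishes to infinite order on $\Sigma$, hence so does
$\psi'$. We may therefore apply \eqref{en} to each $W^I\psi'$ and find, with
norms over $\V_{T,R}$,
\[
\sqrt N\,\|\psi'\|_{k,N}\le C\bigl(\delta_{k,N}+\|\psi\|_{k,N}+\|\psi'\|_{k,N}\bigr).
\]
All terms are finite, and $C$ does not depend on $N$ or $R$. For large $N$ we
absorb the last term, and then let $R\to\infty$.
\end{proof}

\subsection{Existence of solutions}

In the coordinates $(\tau,\ln z)$ the set $\V_T$ is the product of a quadrant
with $Y$. The coordinate vector fields are $R_u$ and
$R_z+\epsilon z^\epsilon R_u$, and $w$ varies by a bounded factor on unit squares.
Since $n>(n+1)/2$, the Sobolev inequality on those squares gives
\begin{equation}\label{sob}
|\psi|_{k-n}\le C(k,N)\,u^N(uz)^\epsilon\,\|\psi\|_{k,N},
\end{equation}
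with a constant independent of $T$.

Let $\psi_0=0$, and let $\psi_{j+1}$ solve
$\LL_{\psi_j}\psi_{j+1}=\HH(\psi_j)-\E(\phi_*)$ with zero data. Put $k_0=4n+6$ and
$k_1=3n+5$, and fix $N\ge\max\bigl(N(k_0,2),N(k_1,2)\bigr)$. By \eqref{sob} we
can choose $T\le T_1$ so small that, for $k\in\{k_0,k_1\}$,
\[
\|\psi\|_{k,N}\le2\delta_{k_0,N}\quad\Longrightarrow\quad\sm_{k-n}(\psi)\le1 .
\]
We claim that $\|\psi_j\|_{k_0,N}\le2\delta_{k_0,N}$ for all $j$. If this holds
for some $j$, then $\sm_{k_1+1}(\psi_j)\le1$, and in particular $\psi_{j+1}$ is
well defined. Case (i) of Lemma~\ref{Ltame} gives
$\|\psi_{j+1}\|_{k_1,N}\le2\delta_{k_0,N}$, whence
$\sm_{2n+5}(\psi_{j+1})\le1$. As $2n+5=k_0/2+2$, case (ii) now applies with
$k=k_0$ and proves the claim for $j+1$.

From now on $T$ is fixed. Suppose that $\|\psi_j\|_{k,N}$ is bounded in $j$ for
some $k\ge k_0$ and some $N$. By \eqref{sob} so is $\sm_{k-n}(\psi_j)$, and
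$k-n\ge(k+1)/2+2$. Case (ii) of the lemma then gives
$\|\psi_j\|_{k+1,N'}\le2\delta_{k+1,N'}$ for all $j$ and all large $N'$. By
induction on $k$ and by \eqref{sob}, the sequence $\psi_j$ is bounded in every
seminorm of $\CC^{\infty,\epsilon}$ on $\V_T$.

These bounds and \eqref{Hlin} show that
\[
|\LL_{\psi_j}(\psi_{j+1}-\psi_j)|
=\bigl|\HH(\psi_j)-\HH(\psi_{j-1})-(\LL_{\psi_j}-\LL_{\psi_{j-1}})\psi_j\bigr|
\le C[\psi_j-\psi_{j-1}] .
\]
By \eqref{en} the sequence is Cauchy for $\|\cdot\|_{0,N}$ when $N$ is large.
Together with the uniform bounds, this gives convergence of all derivatives on
compact sets to a solution $\psi\in\CC^{\infty,\epsilon}$ of \eqref{psieq}.

Thus $\phi=\phi_*+\psi\in\CC^{a,\epsilon}$ solves \eqref{sys} on $\V_T$. Since
$\sm_1(\psi)\le1$, we have $|\phi|+|\D\phi|\le CT^\epsilon$ with $C$ independent
of $T$, so the cut-offs are inactive if $T$ was chosen small enough. The
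statement on causal curves follows from Proposition~\ref{Pen}.

Finally let $\epsilon\le q<b<\min(a,\alpha)$, and suppose that
$\phi\in\CC^{a,q}$ on $\UU_T$. By \eqref{R0} and \eqref{gain}, $P\phi=\RR[\phi]$
lies in $\CC^{a,\min(b,q+\epsilon)}$. By Proposition~\ref{Pmodel} so does $\phi$.
After finitely many steps we obtain $\phi\in\CC^{a,b}$.

\subsection{Polyhomogeneous solutions}\label{Sphg}

We now know that
$\phi\in\CC^{a,2\epsilon}\subset\Ap_u^{2\epsilon}\cap\Ap_z^{2\epsilon}$ on
$\UU_T$. We raise the orders of the two expansions in steps of $\epsilon$,
beginning with the face $u=0$.

Suppose that $\phi\in\Ap_u^M$ with $M\ge2\epsilon$. By \eqref{R0} and
Lemma~\ref{Lcomp}, $P\phi=\RR[\phi]\in\Ap_u^{M+\epsilon}$. Let $0<M'<M+\epsilon$.
Lemma~\ref{Lchar} provides a polynomial $Q$ such that
$Q(R_u)P\phi\in\CC^{M',0}$ and such that $Q(R_u)$ maps the data into $\CC^{M'}$.
The field $R_u$ is tangent to $\Sigma$ and commutes with $P$ and $S$. So
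Proposition~\ref{Pmodel} gives $Q(R_u)\phi\in\CC^{M',0}$. By Lemma~\ref{Lchar},
$\phi\in\Ap_u^{M+\epsilon}$. Hence $\phi\in\Ap_u^\infty$.

Suppose next that $\phi\in\Ap_z^M$ with $M\ge2\epsilon$. By \eqref{eps} and
\eqref{R0}, Lemma~\ref{Lcomp} applies to the right-hand side of
\[
\mathring P\phi=\RR[\phi]+(\mathring P-P)\phi .
\]
Therefore $\widetilde P\mathring P\phi\in\Ap_z^{M+\epsilon}$. All derivatives of
$\phi$ along $D_u$ and $D_v$ lie in $\Ap_u^\infty$, so we can remove the factors
in \eqref{fact} one at a time by Lemma~\ref{Ltrphg}. This gives
$\phi\in\Ap_z^{M+\epsilon}$. Hence $\phi\in\Ap_z^\infty$, and
Theorem~\ref{Tmain} is proved. \qed

\medskip
In this argument new exponents arise only by addition. The exponents of $\phi$
therefore lie in the additive group generated by the $\alpha_j$, the $\beta_i$,
and the exponents of the data, of the $B_i$, and of the Taylor coefficients of
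$\RR$ at $\zeta=0$.

\section{The semi-linear scalar wave equation}\label{S4}

Let $g$ be admissible, let $\ell\ge2$ be an integer, and consider
\begin{equation}\label{semi}
\Box_gf=f^\ell H_1(\cdot,f),
\end{equation}
where $H_1\in\Ap$ with $f$ as a parameter. This includes any smooth right-hand
side $H(f)$ with a zero of order $\ell$ at $f=0$.

\subsection{Polyhomogeneous solutions}

\begin{Theorem}\label{Tsemi}
Let $n\ge2$, and suppose that the data for \eqref{semi} lie in $\Ap\cap\CC^a$,
where
\begin{equation}\label{cond}
\ell>\frac{n+1}{n-1},\qquad a>\frac1{\ell-1}.
\end{equation}
Then the solution exists on $\UU_T$ for some $T>0$, and it lies in
$\Ap\cap\CC^{a,b}$ for every $b<\min\bigl(a,\frac{n-1}2\bigr)$.
\end{Theorem}

\remarks 1. The first condition in \eqref{cond} is that of \cite{CL,CLe}, and is
equivalent to $m>1/(\ell-1)$. The data in the polyhomogeneity theorems of those
papers have $a=m$.

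2. In Minkowski space-time the exponents of $f$ lie in the group generated by
$1$, $m$, and the exponents of the data and of $H_1$. In particular one recovers
the integer and half-integer exponents of \cite{CL}.

\begin{proof}
Choose $c$ with $1/(\ell-1)<c<\min(a,m)$, and put $f=v^{-c}\phi$. The data of
$\phi$ lie in $\Ap\cap\CC^{a-c}$. Multiply \eqref{semi} by $-\half uv^{1+c}$. On
the left we obtain the operator \eqref{box}, with $D_v$ replaced by $D_v-c$,
acting on $\phi$. On the right we obtain
\[
-\half\,u\,(uz)^{c(\ell-1)-1}\,\phi^\ell\,H_1\bigl(\cdot,(uz)^c\phi\bigr),
\]
which lies in $\Ap$ and is at least quadratic in $\phi$. So $\CC1)$--$\CC3)$ hold,
with $F(\cdot,0,0)=0$ and
\[
P=\mathring P=D_u(D_v+m-c),\qquad \mathring B_0=\alpha=m-c>0 .
\]
The result follows from Theorem~\ref{Tmain}.

As for Remark 2, in Minkowski space-time the Taylor coefficients of $\RR$ contain
$x$ only through $x^2=u^2z$. By Section~\ref{Sphg} the exponents of $f$ lie in
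$\Gamma+c\mathbb Z$, where $\Gamma$ is the countable group in the remark. Now $f$
does not depend on $c$. Using two values of $c$ which are rationally independent
modulo $\mathbb Q\Gamma$, we see that the exponents lie in $\Gamma$.
\end{proof}

\subsection{Optimality of the exponents}

We now show that existence can fail if $a<1/(\ell-1)$, and also if
$\ell\le\frac{n+1}{n-1}$ and $a=m$. We leave open the borderline case
$a=1/(\ell-1)<m$. The proof is an iteration of the type used by John
\cite{John}; the exponent $\frac{n+1}{n-1}$ also occurs in Kato's blow-up theorem
\cite{Kato}.

\begin{Proposition}\label{Psharp}
Let $0<a\le m$, and suppose that $a<1/(\ell-1)$ or that $a=m=1/(\ell-1)$. Then
there are data in $\Ap\cap\CC^a$ for which the equation $\Box_\eta f=-f^\ell$ has
no smooth solution on any $\UU_T$.
\end{Proposition}

\begin{proof}
Put $\psi=r^mf$, and prescribe $\psi=v^{m-a}$ and $\partial_u\psi=0$ on $\Sigma$.
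The data of $f$ then lie in $\Ap\cap\CC^a$, and $\partial_v\psi\ge0$ on $\Sigma$.
Suppose that a solution exists on $\UU_T$. We may assume that $T$ is small. By
uniqueness the solution is spherically symmetric, so that
\[
4\,\partial_u\partial_v\psi=\bigl(f^{\ell-1}-m(m-1)r^{-2}\bigr)\psi .
\]
Wherever $\psi\ge\half v^{m-a}$ we have
$f^{\ell-1}\ge2^{1-\ell}v^{-1}\ge2|m(m-1)|r^{-2}$, and hence
\begin{equation}\label{lower}
\partial_u\partial_v\psi\ge\tfrac18\,v^{-m(\ell-1)}\psi^\ell .
\end{equation}
A continuity argument on characteristic triangles now shows that
$\partial_u\psi\ge0$, $\partial_v\psi\ge0$, $\psi\ge v^{m-a}$ and \eqref{lower}
hold throughout $\UU_T$.

Consider the rectangle $[T/2,T]\times[v_0,v_1]$ with $v_0\ge2/T$. On it use the
coordinate $s=\int_{v_0}^v\tilde v^{-m(\ell-1)}d\tilde v\in[0,s_*]$, so that
$\partial_u\partial_s\psi\ge\psi^\ell/8$. Let $\psi_j$ be the value of $\psi$ at
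$u=(1-2^{-j-1})T$, $s=(1-2^{-j})s_*$. Integrating over the rectangle spanned by
two consecutive points, and using monotonicity, we find
\[
\psi_{j+1}\ge\tfrac1{64}\,4^{-j}\,Ts_*\,\psi_j^\ell .
\]
If $Ts_*\psi_0^{\ell-1}\ge256$, this gives $\psi_j\ge4^j\psi_0$ for all $j$,
which is impossible on a compact set. But this inequality can be arranged. When
$a<1/(\ell-1)$, take $v_1=2v_0$ with $v_0$ large; then $s_*\psi_0^{\ell-1}$ is at
least a constant times $v_0^{1-a(\ell-1)}$. When $a=m=1/(\ell-1)$ we have
$\psi_0\ge1$ and $s_*=\ln(v_1/v_0)$, and we take $v_1$ large.
\end{proof}

\section{Wave maps}\label{S5}

Let $\NN$ be a smooth Riemannian manifold. A map into a manifold will be called
polyhomogeneous if its range is relatively compact and its composition with
every smooth function lies in $\Ap$. Polyhomogeneous data
$(f,Sf)|_\Sigma:\Sigma\to T\NN$ have a limit as $x\to0$. This limit is a smooth
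map $y\mapsto V(y)\in T_{p(y)}\NN$.

\begin{Theorem}\label{Twm}
Let $n\ge2$, let $g$ be admissible, and consider arbitrary polyhomogeneous data
for the wave map equation into $\NN$, with limit $(p,V)$. Suppose that the
geodesics $s\mapsto\exp_{p(y)}(sV(y))$ exist for $0\le s\le1/(n-1)$. Then the
solution exists on $\UU_T$ for some $T>0$ and is polyhomogeneous. Moreover, for
some $b>0$,
\begin{equation}\label{prof}
\mathrm{dist}\Bigl(f(u,v,y),\ \exp_{p(y)}\Bigl(\frac{1-(uv)^{-m}}{n-1}\,V(y)\Bigr)\Bigr)
\le Cv^{-b}.
\end{equation}
In particular, for $0<u\le T$ the limit of $f$ at $\scrip$ is
$\exp_p\bigl(V/(n-1)\bigr)$.
\end{Theorem}

\remarks 1. The hypothesis on geodesics holds whenever $\NN$ is complete or
$V=0$. In \cite{CL,CLe} the map $p$ is constant, $V=0$, and the data approach
these values at the rate $x^m$.

2. When $V\ne0$ the solution is discontinuous at the corner of the usual
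conformal completion. It traverses a geodesic segment within the layer $u\sim1/v$.

\begin{proof}
By \eqref{box} the wave map equation is
\begin{equation}\label{wm}
-\half G^{\mu\nu}\D_\mu\D_\nu f+mD_uf+\sigma^\mu\D_\mu f=0,
\end{equation}
where the outer derivative uses the connection of $f^*T\NN$. Let
$s=(1-z^m)/(2m)$, so that
\begin{equation}\label{seq}
D_us=D_vs=\half z^m,\qquad D_u(D_v+m)s=0,\qquad (s,Ss)|_\Sigma=(0,1).
\end{equation}
Let $\gamma_y(s)=\exp_{p(y)}(sV(y))$, and let $\Pi_s$ denote parallel transport
along $\gamma_y$ from $0$ to $s$. We take $E=p^*T\NN$ and write
\[
f=\Psi(y,s,\phi):=\exp_{\gamma_y(s)}(\Pi_s\phi).
\]
By compactness, $\Psi$ is smooth and $\partial_\phi\Psi$ is invertible for $y\in Y$,
$0\le s\le1/(2m)$ and small $\phi$. On $\Sigma$, for small $x$, we have
\[
\phi=\exp_p^{-1}f,\qquad S\phi=(\partial_\phi\Psi)^{-1}(Sf-\partial_s\Psi).
\]
These are polyhomogeneous and tend to zero, so they lie in $\CC^a$ for some $a>0$.

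Substitute $f=\Psi$ in \eqref{wm} and apply $(\partial_\phi\Psi)^{-1}$. The result
has the form \eqref{sys}. Here $F$ is a smooth function of $(y,z^m)$, of
$(\phi,\D\phi)$, and of the decaying polyhomogeneous quantities $x$,
$G-\mathring G$ and $\sigma$. Thus $F\in\Ap$, and setting those three quantities
equal to zero changes $F$ only by a decaying term. Each $y$-derivative of $\Psi$
carries a factor $x$. So after this change, and with the argument $x\nabla\phi$
set to zero, what remains is the equation
\[
D_vD_uf+mD_uf=0
\]
at fixed $y$. By \eqref{seq} it is solved by $f=\gamma_y(s)$, which means that
$F(\cdot,0,0)$ is decaying. Its linearization at this solution is
\[
P\phi=D_u(D_v+m)\phi
+\tfrac14z^{2m}\,\Pi_s^{-1}R^{\NN}(\Pi_s\phi,\dot\gamma_y)\dot\gamma_y ,
\]
where $R^\NN$ is the curvature of $\NN$. The coefficients depend only on
$(z,y)$, and $\mathring P=D_u(D_v+m)$. Hence $\CC1)$--$\CC3)$ hold. After
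decreasing $a$, Theorem~\ref{Tmain} gives a decaying solution $\phi\in\Ap$. This
proves \eqref{prof}, and $f$ is polyhomogeneous by Lemma~\ref{Lcomp}.
\end{proof}

\section{The vacuum Einstein equations}\label{S6}

Let $\overline M$ be a compact $n$-manifold with boundary $Y$, and let $x$ be a
defining function for $Y$. Let $(\gamma,K)$ be a smooth solution of the vacuum
constraint equations on the interior $M$. Our convention is that $K$ is half the
Lie derivative of the space-time metric along the future unit normal. We call
the data \emph{polyhomogeneous hyperboloidal} if:
\begin{enumerate}
\item $x^2\gamma$ and $x^2K$ have bounded polyhomogeneous components in smooth
charts of $\overline M$;
\item at points of $Y$ these two tensors coincide and are positive definite, and
$|dx|_{x^2\gamma}=1$.
\end{enumerate}
Up to scaling and time orientation, the constant mean curvature data obtained
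from smooth seed fields in \cite{AC,ACdiss} are examples.

Replace $(\gamma,K)$ by $(2\gamma,\sqrt2K)$, which multiplies the space-time
metric by $2$. Choose a collar in which $\partial_x$ is orthogonal to $Y$ at
$x=0$. Then there are a metric $h$ on $Y$ and a number $0<a\le1$ such that,
componentwise,
\begin{equation}\label{data}
x^2\gamma-(2dx^2+h)\in\Ap\cap\CC^a,\qquad
\sqrt2\,x^2K-(2dx^2+h)\in\Ap\cap\CC^a .
\end{equation}
We identify the collar with part of $\Sigma$ by means of $(x,y)$. The metric
$\mathring g$ induces there the data $\mathring\gamma=x^{-2}(2dx^2+h)$ and
$\mathring K=\mathring\gamma/\sqrt2$. So \eqref{data} says that
$\gamma-\mathring\gamma$ and $K-\mathring K$ have components in $\Ap\cap\CC^a$ in
the frame $(e_0-e_1,e_A)$ of $\Sigma$.

\begin{Theorem}\label{TE}
Let $n\ge3$, and let $(M,\gamma,K)$ be polyhomogeneous hyperboloidal vacuum data,
normalized as in \eqref{data}. Then there exists $T>0$ such that:
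\begin{enumerate}
\item The maximal globally hyperbolic development contains a region $(\UU_T,g)$,
with $\Sigma$ corresponding to a collar in $M$, in which
\[
(g-\mathring g)(e_\mu,e_\nu)\in\Ap\cap\CC^{a,b}\qquad\text{for all }b<a .
\]
\item Let $\Omega=1/v$. Near $\scrip=\{\Omega=0,\ 0<u<T\}$ there is a
polyhomogeneous change of the coordinates $(u,y)$, equal to the identity on
$\scrip$, after which the coordinate components of $\Omega^2g$ are
polyhomogeneous in $\Omega$ and satisfy
\begin{equation}\label{compl}
\Omega^2g=2\,du\,d\Omega+h+O(\Omega^b)\qquad\text{for all }b<a,
\end{equation}
locally uniformly in $u$. Thus $\Omega^2g$ extends to a continuous Lorentzian
metric for which $\scrip$ is a null hypersurface.
\end{enumerate}
\end{Theorem}

\remarks 1. Nothing is assumed about $(Y,h)$, about the size of the data, or
about the subleading terms in \eqref{data}. In particular the shear-free
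condition of \cite{AC} is not needed.

2. The metric $g$ is admissible, so Theorems~\ref{Tsemi} and \ref{Twm} hold on
these space-times.

\subsection{The reduced equations}

Write $g=\mathring g+k$ and $\phi_{\mu\nu}=k(e_\mu,e_\nu)$. Let $\kappa$ and
$\hat\phi_{AB}$ be the trace and the trace-free part of $\phi_{AB}$. We regard
\begin{equation}\label{seven}
\phi=(\phi_{00},\ \kappa,\ \phi_{0A},\ \phi_{1A},\ \hat\phi_{AB},\
\phi_{01},\ \phi_{11})
\end{equation}
as a section of the orthogonal sum $E$ of seven tensor bundles over $Y$. Define
\[
\Upsilon_\mu=g^{\nu\lambda}\bigl(\mathring\nabla_\nu k_{\lambda\mu}
-\half\mathring\nabla_\mu k_{\nu\lambda}\bigr),\qquad
\theta_\mu=-\sqrt{uv}\;\Upsilon(e_\mu).
\]
The condition $\Upsilon=0$ is the wave map gauge relative to $\mathring g$. We use
the standard identity (see, \emph{e.g.}, \cite{CB})
\begin{equation}\label{ric}
\mathrm{Ric}(g)_{\mu\nu}-\nabla^g_{(\mu}\Upsilon_{\nu)}
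=-\half g^{\lambda\rho}\mathring\nabla_\lambda\mathring\nabla_\rho k_{\mu\nu}
+g^{-1}*g^{-1}*\mathring\nabla k*\mathring\nabla k
+g^{-1}*g*\mathrm{Riem}(\mathring g),
\end{equation}
where $*$ denotes sums of contractions. The reduced equations we solve are
\begin{equation}\label{red}
uv\,\bigl(\mathrm{Ric}(g)_{\mu\nu}-\nabla^g_{(\mu}\Upsilon_{\nu)}\bigr)
+\MM_{\mu\nu}=0,
\end{equation}
with components in the frame $e_\mu$, where the symmetric damping term $\MM$ is
\begin{equation}\label{damp}
\begin{aligned}
\MM_{00}&=\theta_0, &\qquad \MM_{AB}&=\delta_{AB}\theta_0, &\qquad \MM_{01}&=0,\\
\MM_{0A}&=\theta_A, & \MM_{1A}&=(m+1)\theta_A, & \MM_{11}&=\theta_1 .
\end{aligned}
\end{equation}

\begin{Proposition}\label{Pred}
The system \eqref{red} is of the form \eqref{sys}. It satisfies $\CC1)$--$\CC3)$
with $\alpha=m$, and $F(\cdot,0,0)\in\CC^{2,1}$.
\end{Proposition}

\begin{proof}
By \eqref{ric} and the consequences of \eqref{conn} noted in Section~\ref{S2},
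the system has the form \eqref{sys}. The $G^{\mu\nu}$ are the frame components
of $g^{-1}$, and $F$ is a smooth function of $(y,x^2,\phi,\D\phi)$. The curvature
term in \eqref{ric} carries a factor $x^2\in\CC^{2,1}$, and it is the only term
contributing to $F(\cdot,0,0)$. Hence $\CC1)$ and $\CC2)$ hold. The operator
$P=\mathring P$ is obtained from $-\half uv\,\Box_{\mathring g}k+\MM$ by
linearizing and omitting the derivatives along $Y$. In the rest of the proof
this is understood.

We first compute in the frame $(\partial_u,\partial_v,e_A)$. By \eqref{conn}, the
tensor $k'=\sum_A\omega_A^2k$ has components
\begin{gather*}
k'_{uu}=k'_{uA}=0,\qquad k'_{AB}=2\delta_{AB}k_{uu},\qquad k'_{uv}=2m\,k_{uu},\\
k'_{vA}=2(m+1)k_{uA},\qquad k'_{vv}=4m\,k_{uv}+2\kappa ,
\end{gather*}
while
\begin{align*}
-\Upsilon_u&=(\partial_v+2m/v)k_{uu}+\half\partial_u\kappa,\\
-\Upsilon_A&=\partial_uk_{vA}+\bigl(\partial_v+(2m+1)/v\bigr)k_{uA},\\
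-\Upsilon_v&=\partial_uk_{vv}+(2m\,k_{uv}+\kappa)/v+\half\partial_v\kappa .
\end{align*}
A component of $\phi$ is $x^j$ times the corresponding component of $k$, where
$j$ is the number of indices $u$ minus the number of indices $v$. Moreover
$x^jD_ux^{-j}=D_u-j/2$ and $x^jD_vx^{-j}=D_v+j/2$. By \eqref{box0}, the components
$L_{\mu\nu}$ of $-\half uv\,\Box_{\mathring g}k$ in the frame $e_\mu$ are therefore
\begin{align*}
L_{00}&=(D_u-1)(D_v+m+1)\phi_{00},\\
L_{0A}&=(D_u-\half)(D_v+m+\half)\phi_{0A},\\
L_{AB}&=D_u(D_v+m)\phi_{AB}-\delta_{AB}\phi_{00},\\
L_{01}&=D_u(D_v+m)\phi_{01}-m\phi_{00},\\
L_{1A}&=(D_u+\half)(D_v+m-\half)\phi_{1A}-(m+1)\phi_{0A},\\
L_{11}&=(D_u+1)(D_v+m-1)\phi_{11}-2m\phi_{01}-\kappa .
\end{align*}
Similarly,
\begin{align*}
\theta_0&=(D_v+2m+1)\phi_{00}+\half D_u\kappa,\\
\theta_A&=(D_v+2m+\tfrac32)\phi_{0A}+(D_u+\half)\phi_{1A},\\
\theta_1&=(D_u+1)\phi_{11}+2m\phi_{01}+(\half D_v+1)\kappa .
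\end{align*}
Without damping, $\CC3)$ would be violated by the factors $D_u-1$ and $D_u-\half$,
and for $n=3$ also by $D_v+m-1$.

Now add \eqref{damp}. On the pair $(\phi_{00},\kappa)$ the operator $P$ is
\[
\begin{pmatrix}
D_u(D_v+m+1)+m & \half D_u\\[2pt]
2m(D_v+2m) & D_u(D_v+2m)
\end{pmatrix},
\]
with determinant $D_u^2(D_v+m+1)(D_v+2m)$. On the pair $(\phi_{0A},\phi_{1A})$ it is
\[
\begin{pmatrix}
(D_u+\half)(D_v+m+\half)+m+1 & D_u+\half\\[2pt]
(m+1)(D_v+2m+\half) & (D_u+\half)(D_v+2m+\half)
\end{pmatrix},
\]
with determinant $(D_u+\half)^2(D_v+m+\half)(D_v+2m+\half)$. The last three
components of $P\phi$ are
\[
D_u(D_v+m)\hat\phi_{AB},\qquad D_u(D_v+m)\phi_{01}-m\phi_{00},\qquad
(D_u+1)(D_v+m)\phi_{11}+\half D_v\kappa .
\]
In the splitting \eqref{seven}, $P$ is thus a block triangular $7\times7$ matrix
with commuting entries, which couples only components of the same tensor type.
Its determinant has the form \eqref{fact} with $\alpha=m$, and we take
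$\widetilde P$ to be the adjugate matrix. Finally, the coefficient $\mathring B_0$
of $D_u$ is block diagonal, with blocks
\[
\begin{pmatrix}m+1&\half\\0&2m\end{pmatrix},\qquad
\begin{pmatrix}m+\half&1\\0&2m+\half\end{pmatrix},\qquad m,\quad m,\quad m .
\]
Each has a positive definite symmetric part.
\end{proof}

\subsection{Existence of solutions}

We prove point 1 of Theorem~\ref{TE}. On $\Sigma$ set $k(S,\cdot)=0$ and
$k|_{T\Sigma}=\gamma-\mathring\gamma$. Then $\mathsf n=S/\sqrt2$ is the unit
normal of $\Sigma$ for both $g$ and $\mathring g$. Since $[S,e_\mu]=-e_\mu$, the
metric $g$ induces the second fundamental form $K$ precisely when
\[
(S\phi+2\phi)|_{T\Sigma}=2\sqrt2\,(K-\mathring K).
\]
This determines the tangential components of $S\phi$. We determine the remaining
ones by requiring that $\Upsilon=0$ on $\Sigma$. Indeed, for a tangential index $i$,
\[
\Upsilon_i=-\mathsf n(\phi_{\mathsf ni})+\dots,\qquad
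\Upsilon_{\mathsf n}=-\half\,\mathsf n(\phi_{\mathsf{nn}})+\dots .
\]
The omitted terms are smooth functions of $\phi$, $R_u\phi$, $x\nabla\phi$ and
the tangential components of $S\phi$, and they vanish when these do. The
resulting data therefore lie in $\Ap\cap\CC^a$.

Since $a\le1\le m$, Theorem~\ref{Tmain} and Proposition~\ref{Pred} give a solution
of \eqref{red} on $\V_T$ with the stated regularity on $\UU_T$. That it is vacuum
follows by the usual argument \cite{CB}. On $\Sigma$ we have $\Upsilon=0$, so
\eqref{red} reads $\mathrm{Ric}(g)_{\mu\nu}=\nabla^g_{(\mu}\Upsilon_{\nu)}$ there.
The constraint equations then give $\nabla^g_{\mathsf n}\Upsilon=0$ on $\Sigma$.
The tensor $\MM$ is linear in $\Upsilon$ and contains no derivatives of it. So
the contracted Bianchi identity, applied to \eqref{red}, is a linear homogeneous
wave equation for $\Upsilon$ with principal part $\Box_g$. As $\V_T$ lies in the
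domain of dependence of $\Sigma$, we conclude that $\Upsilon=0$, and hence
$\mathrm{Ric}(g)=0$, on $\V_T$. Thus $(\V_T,g)$ is a future development of the
data on a collar in $M$, and it embeds in the maximal one. \qed

\subsection{The conformal completion}

We prove point 2 of Theorem~\ref{TE}. Here $O(\Omega^c)$ denotes a function which
is polyhomogeneous in $\Omega$, with coefficients smooth in $(u,y)$, and which is
bounded by a multiple of $\Omega^c$ together with all its derivatives along
$\Omega\partial_\Omega$, $\partial_u$ and $Y$, locally uniformly in $0<u<T$.
Using local coordinates $y^A$ on $Y$, let
\[
\vartheta^0=\Omega^{1/2}du,\qquad \vartheta^1=\Omega^{-1/2}d\Omega,\qquad
\vartheta^A=dy^A .
\]
The coframe dual to $e_\mu$, multiplied by $\Omega$, consists of
$u^{-1/2}\vartheta^0$, $-u^{1/2}\vartheta^1$ and an $h$-orthonormal coframe. Fix
$0<b<a$. Since $z=\Omega/u$, point 1 gives
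\begin{equation}\label{q}
\Omega^2g=2\vartheta^0\vartheta^1+h+q_{\mu\nu}\vartheta^\mu\vartheta^\nu,
\qquad q_{\mu\nu}=O(\Omega^b).
\end{equation}
The only coordinate components of $q$ which need not be $O(\Omega^b)$ are
$q_{\Omega\Omega}=\Omega^{-1}q_{11}$ and $q_{\Omega A}=\Omega^{-1/2}q_{1A}$. We
improve these step by step.

Suppose that \eqref{q} holds with $q_{11},q_{1A}=O(\Omega^c)$ for some $c\ge b$.
Define a function and a vector field on $Y$, depending on $(u,\Omega)$, by
\[
\lambda=-\half\int_0^\Omega q_{\Omega\Omega}\,d\Omega'=O(\Omega^c),\qquad
\Xi^A=-h^{AB}\int_0^\Omega q_{\Omega B}\,d\Omega'=O(\Omega^{c+1/2}).
\]
Let $\Phi(u,\Omega,y)=(u+\lambda,\Omega,\exp_y\Xi)$. This map preserves $\Omega$,
and on the level sets of $\Omega$ it tends smoothly to the identity as
$\Omega\to0$. It is therefore a homeomorphism between neighbourhoods of $\scrip$,
and a diffeomorphism where $\Omega>0$. We have $\Phi^*\vartheta^1=\vartheta^1$ and,
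with errors measured in the coframe $\vartheta^\mu$,
\begin{align*}
\Phi^*\vartheta^0&=\vartheta^0-\half q_{11}\vartheta^1
+O(\Omega^c)\vartheta^0+O(\Omega^{c+1/2}),\\
\Phi^*\vartheta^A&=\vartheta^A-h^{AB}q_{1B}\vartheta^1
+O(\Omega^c)\vartheta^0+O(\Omega^{c+1/2}).
\end{align*}
By Taylor's formula in $(u,y)$, composition with $\Phi$ preserves
polyhomogeneity, and $\Phi^*q-q$ has components $O(\Omega^{c+b})$. Pulling back
$2\vartheta^0\vartheta^1+h$ changes its components by $O(\Omega^c)$. The changes
in the $11$ and $1A$ components are $-q_{11}$ and $-q_{1A}$, up to
$O(\Omega^{2c})+O(\Omega^{c+1/2})$.

Hence $\Phi^*(\Omega^2g)$ again has the form \eqref{q}, with $c$ replaced by
$c+\min(b,\half)$. After finitely many steps $c\ge2$, and then \eqref{compl}
holds. The definition of the maps $\Phi$ does not involve $b$, so the same
coordinates serve for all $b<a$. \qed

\appendix

\section{Function spaces}\label{SA}

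In this appendix a function may be a section of any Riemannian bundle over $Y$
with a metric connection. Fix vector fields $X_1,\dots,X_d$ which span $TY$ at
each point. The letter $W$ denotes any of the operators $D_u$, $D_v$,
$\nabla_{X_i}$, and $W^I$ denotes a product of $|I|$ of them. We use the
pointwise quantities
\[
|f|_k=\sum_{|I|\le k}|W^If| .
\]
The space $\CC^{p,q}$ consists of the smooth $f$ on $\UU_T$ (or on $\V_T$) such
that $|f|_k\le C_ku^pz^q$ for all $k$. We set $\CC^{\infty,q}=\bigcap_p\CC^{p,q}$.
Functions on $\Sigma$ are identified with functions of $(u,y)$, and $\CC^p$
denotes the space of those which lie in $\CC^{p,0}$.

Let $\varrho$ be one of the coordinates $u,z$, and let $0<M\le\infty$. We write
$f\in\Ap_\varrho^M$ if $f\in\CC^{0,0}$ and if for each $M'<M$ there is a finite sum
such that
\begin{equation}\label{exp}
f-\sum_{\lambda\in\mathbb R,\ j\in\mathbb N}\varrho^\lambda\ln^j\!\varrho\;f_{\lambda j}
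\in\varrho^{M'}\CC^{0,0},\qquad f_{\lambda j}\in\CC^{0,0},\quad
R_\varrho f_{\lambda j}=0 .
\end{equation}
These spaces are closed under products and under the operators $W$. The space of
bounded \emph{polyhomogeneous} functions is
\[
\Ap=\Ap_u^\infty\cap\Ap_z^\infty .
\]
On $\Sigma$ this is the usual notion of polyhomogeneity in $x$. Where $u$ is
bounded away from zero, it is the usual notion of polyhomogeneity in $1/v$, with
coefficients smooth in $(u,y)$. If $f$ depends on a finite-dimensional
parameter, we add the parameter derivatives to the $W$'s, and require all bounds
to be locally uniform in the parameter.

The following characterization is standard; compare \cite{Mazzeo}.

\begin{Lemma}\label{Lchar}
A function $f\in\CC^{0,0}$ lies in $\Ap_\varrho^M$ if and only if for each $M'<M$
there is a non-zero polynomial $Q$ with real roots such that
$Q(R_\varrho)f\in\varrho^{M'}\CC^{0,0}$.
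\end{Lemma}

\begin{proof}
The sum in \eqref{exp} is annihilated by a product of operators
$R_\varrho-\lambda$. For the converse we decrease $M'$ slightly so that it is not
a root of $Q$, and remove the factors of $Q$ one at a time. Suppose that
$(R_\varrho-\lambda)f$ is a finite sum as in \eqref{exp} plus a remainder
$f'\in\varrho^{M'}\CC^{0,0}$. Integrate from the end point $\varrho_0\in\{T,1\}$
of the range of $\varrho$. The boundary value and the finite sum contribute a
finite sum. The remainder contributes
$\varrho^\lambda\int_{\varrho_0}^\varrho s^{-\lambda-1}f'\,ds$. This lies in
$\varrho^{M'}\CC^{0,0}$ if $\lambda>M'$. If $\lambda<M'$, it does so after
subtraction of $\varrho^\lambda\int_{\varrho_0}^0s^{-\lambda-1}f'\,ds$, which we
add to the finite sum.
\end{proof}

\begin{Lemma}\label{Lcomp}
Let $0<\epsilon<M$ and $f\in\Ap_\varrho^M\cap\varrho^\epsilon\CC^{0,0}$. Let
$\RR(\cdot,\zeta)\in\Ap$, with the parameter $\zeta$ ranging over a ball about
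zero which contains the closure of the range of $f$. If
$\partial_\zeta\RR(\cdot,0)\in\varrho^\epsilon\CC^{0,0}$, then
$\RR(\cdot,f)\in\Ap_\varrho^{M+\epsilon}$. For $M=\infty$ the condition on
$\partial_\zeta\RR$ is not needed. Further parameters may be carried along.
\end{Lemma}

\begin{proof}
The product of two elements of $\Ap_\varrho^M\cap\varrho^\epsilon\CC^{0,0}$ lies
in $\Ap_\varrho^{M+\epsilon}$. Indeed, for $M'>\epsilon$ the finite sums in
\eqref{exp} lie in $\varrho^\epsilon\CC^{0,0}$, so each term of the product which
contains a remainder lies in $\varrho^{M'+\epsilon}\CC^{0,0}$.

Now expand $\RR(\cdot,f)$ by Taylor's formula at $\zeta=0$. The remainder of order
$j$ lies in $\varrho^{j\epsilon}\CC^{0,0}$, and $j$ is arbitrary. The constant
term lies in $\Ap$. Under the condition on $\partial_\zeta\RR$, each other term is
a product of the kind just considered. If $M=\infty$, each term lies in
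$\Ap_\varrho^\infty$ without that condition.
\end{proof}

\section{Transport equations in weighted spaces}\label{SB}

Results close to the two lemmas below play a similar role in \cite{CLe,HV,KK}.

\begin{Lemma}\label{Ltr}
Let $f\in\CC^{p,-L}$ on $\UU_T$ for some $L$. Suppose that
$(D_v+\alpha)f\in\CC^{p,q}$ with $q<\alpha$, or that $(D_u+\beta)f\in\CC^{p,q}$
with $q<p+\beta$. Then $f\in\CC^{p,q}$.
\end{Lemma}

\begin{proof}
The $W$'s commute with $D_u$ and $D_v$. The function $f_I=u^{-p}z^{-q}W^If$ is
bounded on $\Sigma$. In the first case $(D_v+\alpha-q)f_I$ is bounded, and in the
second case $(D_u+\beta+p-q)f_I$ is bounded. In both cases the constant is
positive. The backward integral curves of $D_u$ and $D_v$ stay in $\UU_T$ until
they reach $\Sigma$. Integration along them shows that $f_I$ is bounded.
\end{proof}

\begin{Lemma}\label{Ltrphg}
Let $f\in\Ap_u^\infty$, $\alpha\in\mathbb R$ and $\beta\ge0$. If $(D_v+\alpha)f$
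or $(D_u+\beta)f$ lies in $\Ap_z^M$, then so does $f$.
\end{Lemma}

\begin{proof}
Since $D_v=-R_z$, the first case follows from Lemma~\ref{Lchar}. In the second
case write $f'=(D_u+\beta)f$, and let $0<M'<M''<M$. Choose $L$ so large that
$p:=L(1-M'/M'')>M'$. By Lemma~\ref{Lchar} there are polynomials $Q_1,Q_2$ such that
\[
Q_1(R_u)f\in\CC^{L,0},\qquad Q_2(R_z)f'\in\CC^{0,M''}.
\]
Then $\tilde f=Q_1(R_u)Q_2(R_z)f$ lies in $\CC^{L,0}\subset\CC^{p,0}$, and
\[
(D_u+\beta)\tilde f\in\CC^{L,0}\cap\CC^{0,M''}\subset\CC^{p,M'} ,
\]
where the inclusion is obtained by taking a weighted geometric mean of the two
bounds. Lemma~\ref{Ltr} gives $\tilde f\in\CC^{p,M'}$. Since
$R_u=(R_z-\beta)+(D_u+\beta)$, there is a polynomial $Q_3$ in $R_z$ and $D_u$ such
that $Q_1(R_u)=Q_1(R_z-\beta)+Q_3\cdot(D_u+\beta)$. Therefore
\[
Q_1(R_z-\beta)\,Q_2(R_z)f=\tilde f-Q_3\,Q_2(R_z)f'\in\CC^{0,M'},
\]
and Lemma~\ref{Lchar} completes the proof.
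\end{proof}

\end{document}
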